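\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\bD}{{\mathbf D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[The Tate conjecture for general cyclic covers]{The Tate conjecture for general cyclic covers branched over a union of hyperplanes}
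\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a cyclic cover of $\PP^n$, $n\ge 2$, of large prime degree, branched over hyperplanes in general position. The main theorem gives a dense Zariski open subset of the moduli space in which only finitely many points of each degree fail to have the largest possible Galois action on the cohomology of $Y$. Nothing is assumed about heights or reduction. Thus, over any finitely generated subfield of $\C$, the Tate conjecture holds at all but finitely many points of this open set, and so does the Noether--Lefschetz theorem when $n=2$. The last section treats smooth branch divisors.
\end{abstract}
\maketitle

The aim of this paper is to replace ``very general'' by ``general'' in the study of algebraic cycles on a class of varieties over number fields. Fix $n\ge2$, $m\ge1$ and an odd prime $d$. Let $Y\to\PP^n$ be the cover $y^d=f_1\cdots f_{md}$, where the $f_i$ are linear forms in general position, and let $X\to Y$ be a toroidal resolution. These covers have a moduli space $B$ of dimension $n(md-n-2)$. When $m=1$, Arapura \cite{arapura} showed that the part of $H^n(Y)$ on which $\mu_d$ acts nontrivially has no sub Hodge structure of level less than $n$, and deduced the generalized Hodge conjecture for every such $X$. Following Shioda \cite{shioda}, he used the fact that a rational $\mu_d$-stable subspace meets all the nontrivial eigenspaces if it meets one. But once $m>n/2$, with $n$ even, every eigenspace contains classes of type $(n/2,n/2)$, and this no longer excludes Hodge cycles.

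Call a point of $B$ \emph{exceptional} if the Zariski closure of the Galois group, acting on some nontrivial eigenspace of $\ell$-adic cohomology, does not contain the special linear group. Every point with an unexpected algebraic cycle or Tate class is exceptional. Our main theorem (theorem~\ref{thm:main}) applies to all $m$, provided that $d$ is large in terms of $n$. It says that \emph{outside a fixed proper Zariski closed subset of $B$, the exceptional points are algebraic, and only finitely many have any given degree over $\Q$.} At the remaining points, $X$ satisfies the Tate and semisimplicity conjectures for every $\ell$, its Abel--Jacobi map kills algebraically trivial cycles, and $Y$ has Picard number one if it is a surface. Some closed subset must be removed, since the eigenspaces become exterior powers when the hyperplanes osculate a rational normal curve \cite{terasoma}.

For an arbitrary family, Hilbert irreducibility shows that the rational points where the Galois image drops form a thin set \cite[\S10.6]{serreMW}, and the points where the Picard number jumps are $p$-adically nowhere dense in the good reduction locus \cite{mp}. Neither statement prevents Zariski density. When the base is a curve, Cadoret and Tamagawa \cite{ct} proved finiteness in bounded degree, using the theorems of Faltings. Over a base of higher dimension, the sparsity of these points is a conjecture of Cadoret \cite{cadoret}, who reduces it to the Bombieri--Lang conjecture and a further geometric conjecture. Our theorem proves it unconditionally for the families above. On the Hodge theoretic side, Baldi, Klingler and Ullmo \cite{bku} control the positive dimensional part of the Hodge locus, and Baldi, Binyamini and Urbanik \cite{bbu} produce dense sets of Hodge generic algebraic points. The difficulty here lies in the isolated points. The Zilber--Pink philosophy suggests that there are finitely many of them in our open set with no bound on the degree. We do not prove this, nor do we prove the Hodge conjecture, since a Hodge class is not known to be a Tate class.

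The proof rests on a $p$-adic counterpart of Shioda's observation. If $p$ is a primitive root modulo $d$, the crystalline Frobenius identifies all the nontrivial eigenspaces with one another. At an exceptional point, many Hodge filtrations are therefore in special position relative to a single subgroup. This imposes more conditions than there are parameters, which contradicts the Ax--Schanuel theorem. The use of $p$-adic period maps, purity and Ax--Schanuel is due to Lawrence and Venkatesh \cite{lv}, and the use of a Frobenius permuting characters to Lawrence and Sawin \cite{ls}. Those papers concern integral points. Related ideas are applied to subvarieties of abelian varieties by Dogra and Saha \cite{ds}. To reach all rational points, we have to follow Frobenius up to the boundary of $B$. We show that it is constant there up to a unipotent group of dimension at most $\dim B$, and the count of conditions has enough room to absorb this group. The argument applies to any family meeting two numerical conditions. In the last section we apply it to covers with smooth branch divisor, which include the hypersurfaces $y^d=f$ in $\PP^{n+1}$.

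\section{Preliminaries on cyclic covers}

It is convenient to work in the following generality. Let $B$ be a smooth geometrically connected variety over $\Q$, and $g:\W\to B$ a smooth projective morphism with geometrically connected fibres of dimension $n\ge 2$. Suppose that a group scheme $\Gamma$, isomorphic to a power of $\mu_d$, acts on $\W$ over $B$, and fix a nontrivial character $\chi:\Gamma\to\mu_d$. For $t\in(\Z/d)^*$, let
$$\V_t\subset R^ng_*\C$$
be the $\chi^t$-eigenspace. These are polarized complex variations of Hodge structure. As local systems they are Galois conjugate, so they have a common rank $r$. Set $h_t^i=\dim Gr_F^i\V_t$ and $h_t=(h_t^0,\ldots,h_t^n)$. By duality, $h_{-t}$ is $h_t$ read backwards. Our two conditions are:

\begin{enumerate}
\item[(C1)] There is a subset $T=-T$ of $(\Z/d)^*$, with $|T|\ge 32n+36$, such that the vectors $h_t$, $t\in T$, are distinct and satisfy $0<h^i_t\le 9r/16$ for $0\le i\le n$.
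\item[(C2)] $r>16(n+1)\dim B>0$.
\end{enumerate}

An irreducible subvariety $Z\subset B_\C$ will be called \emph{full} if the algebraic monodromy group of $\V_t$ on its smooth locus contains $SL_r$. This does not depend on $t$. It is also preserved by $Aut(\C)$, because the group in question is the differential Galois group of a Gauss--Manin connection.

Let $K$ be a field containing the $d$th roots of unity, $G_K$ its absolute Galois group, and $\psi:\mu_d(K)\to\bar\Q_\ell^*$ a nontrivial character. For $x\in B(K)$, write $V_{x,\psi}$ for the $\psi\circ\chi$-eigenspace of $H^n(\W_{\bar x},\bar\Q_\ell)$. A point $x\in B(\C)$ is \emph{exceptional} if, for $K=\Q(x,\mu_d)$ and some pair $(\ell,\psi)$, the Zariski closure of the image of $G_K$ does not contain $SL(V_{x,\psi})$. We may replace $K$ here by any finitely generated extension. The next lemma is a standard argument with compatible systems.

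\begin{lemma}\label{lemma:indep}
If $x\in B(\bar\Q)$ is exceptional, then the Zariski closure fails to contain $SL(V_{x,\psi})$ for every $(\ell,\psi)$.
\end{lemma}

\begin{proof}
Let $V_1,V_2$ be two of these representations, with Zariski closures $G_1,G_2$, and suppose that $G_1\supset SL_r$. Then $G_1=GL_r$, since $\det V_1$ has nonzero weight. Enlarge $K$ so that $G_2$ is connected. Identify the coefficient fields so that the two characters $\psi$ agree. Almost all Frobenius elements then have the same characteristic polynomial on $V_1$ and $V_2$ \cite{km}.

Suppose that $V_2$ has a subrepresentation of dimension $0<a<r$. Its determinant is de Rham, so it comes from an algebraic Hecke character \cite[chap.~III]{serreAb}. Let $\lambda$ be the corresponding Galois character with the coefficients of $V_1$. By Chebotarev's theorem, $c$ is an eigenvalue of $\wedge^a\gamma$ for every $(\gamma,c)$ in the Zariski closure of the image of $G_K$ on $V_1\oplus\lambda$. This is absurd, because that closure contains $SL_r\times 1$.

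Thus $G_2$ is irreducible, and hence reductive with scalar centre. Its rank is the dimension of the closure of the set of Frobenius polynomials, which is $r$. Its derived group is therefore a semisimple subgroup of $SL_r$ of rank $r-1$, so it is $SL_r$.
\end{proof}

We now specialize to the \emph{arrangement family}. Put $M=md$, and assume $M\ge n+3$. Normalize the first $n+2$ forms to be $w_0,\ldots,w_n$ and $w_0+\cdots+w_n$, and the others to have $w_0$-coefficient $1$. The arrangements in general position then form an open subset $B$ of affine space of dimension $n(M-n-2)$. The equations $z_i^d=f_i(w)$ define a smooth complete intersection $\W_x\subset\PP^{M-1}$, on which $\Gamma=\mu_d^M/\mu_d$ acts. Let $\chi$ be the product of the coordinates. Then $Y=\W_x/\ker\chi$, and the fibres of the $\V_t$ are the nontrivial eigenspaces of $H^n(Y)$. Their sum is denoted by $H^n_{nt}(Y)$. We need the following facts.

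\begin{enumerate}
\item[(A1)] If $D$ is the branch divisor, $0<t<d$ and $s=mt$, then
$$Gr_F^i\V_{t,x}=H^{n-i}(\Omega^i_{\PP^n}(\log D)(-s)),\qquad h^i_t=\binom{M-s-1}{i}\binom{s-1}{n-i}.$$
In particular $r=\binom{M-2}{n}$. See \cite[lemmas 1.2, 1.5]{arapura}. The dimensions are read off from the generating function $(1-z)^{s-1}(1+yz)^{M-s-1}$ computed in the proof of \cite[lemma 3.8]{arapura}.
\item[(A2)] For a toroidal resolution $X\to Y$, the space $H^*(X,\Q)$ is the direct sum of $H^n_{nt}(Y,\Q)$ and a subspace spanned by algebraic cycles \cite[cor.~1.3, cor.~1.6, prop.~3.6]{arapura}.
\item[(A3)] $B$ is full. This is a theorem of Xu \cite[thm 2.1]{xu}.
\end{enumerate}

\begin{lemma}\label{lemma:numbers}
There is an integer $d_0(n)$ with the following property. If $d\ge d_0(n)$, then for every $m$ the arrangement family satisfies (C1) and (C2), with $T=\{t\mid d/3<t<2d/3\}$. Moreover, the local period maps of $\V_t$, $t\in T$, are immersions.
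\end{lemma}

\begin{proof}
Since $r\sim M^n/n!$ and $\dim B<nM$, condition (C2) holds for large $d$. For $t\in T$ and $d$ large, all the $h_t^i$ are positive, and $h_t^0=\binom{s-1}{n}$ determines $t$. With $\tau=t/d$, we have
$$h^i_t/r=\binom ni(1-\tau)^i\tau^{n-i}+O_n(1/M).$$
For $1/3\le\tau\le2/3$ the main term is at most $1/2$. This is clear for $n=2$, and follows for larger $n$ from Pascal's recursion. So (C1) holds.

Let $\Theta=T_{\PP^n}(-\log D)$, so that $T_xB=H^1(\Theta)$. One component of the differential of the period map is the multiplication
$$H^1(\Theta)\otimes H^0(\OO(e))\to H^1(\Theta(e)),\qquad e=M-n-1-s.$$
There is an exact sequence $0\to\Theta\to\OO^{M-1}\to\OO(1)^{M-n-1}\to0$ \cite{dk}. It presents the finite length module $\bigoplus_jH^1(\Theta(j))$ by a matrix of linear forms whose maximal minors have the expected codimension $n+1$. The module is therefore resolved by the Buchsbaum--Rim complex \cite[A2.6]{eisenbud}. The last term of that complex is generated in degree $M-2$, so the socle lies entirely in degree $M-n-3$. A nonzero element of $H^1(\Theta)$ has a nonzero multiple in the socle, and hence in each degree between $0$ and $M-n-3$. This range includes $e$.
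\end{proof}

\section{Special filtrations}

In this section we assume (C1) and (C2). Let $Fl_t$ be the variety of decreasing filtrations of $\C^r$ with graded dimensions $h_t$. The \emph{slope} of a nonzero filtered space $V$ is $\sum i\dim Gr^iV/\dim V$. Consider the following subgroups $H\subset GL_r$, and the following \emph{special} filtrations attached to them.

\begin{enumerate}
\item[(P)] $H$ is the stabilizer of $\C^a$, where $0<a<r$. A filtration is special if the slope of $\C^a$ is at least the slope of $\C^r/\C^a$.
\item[(R)] $H=\G_mH'$, where $H'\subsetneq SL_r$ is connected, semisimple and irreducible. A filtration is special if it is split by a cocharacter of $H$.
\end{enumerate}

There are finitely many conjugacy classes of such subgroups, and we fix one representative of each. A connected subgroup of $GL_r$ which does not contain $SL_r$ is conjugate into one of them. Write $O_t(H)\subset Fl_t$ for the set of special filtrations, and set $c(H)=\dim GL_r/H$.

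\begin{lemma}\label{lemma:codim}
Let $t\in T$. The set $O_t(H)$ is a finite union of $H$-orbits. If it is nonempty, then
$$c(H)\ge r-1\quad\text{and}\quad \codim O_t(H)\ge \frac{c(H)}{4n+4}.$$
\end{lemma}

\begin{proof}
By (C1), the Euclidean norm satisfies $\|h_t/r\|^2\le 9/16$.

In case (P), $c(H)=a(r-a)$. An orbit is determined by the graded dimensions $a\alpha_i$ of $\C^a$ and $(r-a)\beta_i$ of $\C^r/\C^a$. Its normal space is $Hom(\C^a,\C^r/\C^a)/F^0$. So its codimension is $c(H)\sigma_+$, where we put
$$\sigma_+=\sum_{i>j}\alpha_i\beta_j,\qquad \sigma_0=\sum_i\alpha_i\beta_i,\qquad\sigma_-=\sum_{i<j}\alpha_i\beta_j.$$
These three numbers add up to $1$. The vectors $\alpha$ and $\beta$ have norm at most $1$, so by Cauchy--Schwarz both have norm at least $\sigma_0$. Their inner product is $\sigma_0\ge\sigma_0^2$. Hence every convex combination of them has norm at least $\sigma_0$. Applying this to $h_t/r$ gives $\sigma_0\le3/4$. For a special filtration,
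$$0\le\sum_{i,j}(i-j)\alpha_i\beta_j\le n\sigma_+-\sigma_-.$$
Therefore $(n+1)\sigma_+\ge\sigma_++\sigma_-\ge1/4$.

In case (R), only finitely many conjugacy classes of cocharacters have the given weights, so there are finitely many orbits. Each is a flag variety of $H'$, of dimension at most $\frac12\dim H'$. If $\C^r$ is self-dual under $H'$, then the weight multiplicities of a cocharacter of $H$ are symmetric. Since $h_t\ne h_{-t}$, the set $O_t(H)$ is then empty.

Otherwise, we claim that $\dim H'\le r^2/4+2$. If $H'$ is not almost simple, it preserves a tensor decomposition $\C^a\otimes\C^{r/a}$, and the claim follows. If it is almost simple, it has type $A_{k-1}$ with $k\ge3$, $D_k$ with $k\ge5$ odd, or $E_6$. Apart from the standard representation of $SL_k$ and its dual, the irreducible representations which are not self-dual have dimension at least $2k$, $2^{k-1}$ and $27$ respectively. This proves the claim. It gives $c(H)\ge r-1$ and, since $r>48$,
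$$\codim O_t(H)\ge\tfrac12(r^2-\|h_t\|^2)-\frac{r^2}{8}-1\ge\frac{3r^2}{32}-1\ge\frac{r^2}{12}\ge\frac{c(H)}{4n+4}.\qedhere$$
\end{proof}

We use the Ax--Schanuel theorem in the following form, cf.~\cite[\S9]{lv}.

\begin{lemma}\label{lemma:AS}
Let $t_1,\ldots,t_k\in T$ satisfy $t_i\ne\pm t_j$ for $i\ne j$. Let $Q$ be an irreducible complex variety with morphisms $\phi_j:Q\to B_\C$, each dominating a full subvariety. Let $\mathcal V\subset Q$ be an irreducible analytic germ which is Zariski dense in $Q$. Suppose that a local period map of $\bigoplus\phi_j^*\V_{t_j}$ sends $\mathcal V$ into a Zariski closed set $\Omega\subset\prod Fl_{t_j}$. Then $\codim\Omega\le\dim Q$.
\end{lemma}

\begin{proof}
After moving the centre of the germ and passing to a finite cover of an open set, we may assume that $Q$ is smooth and that the algebraic monodromy group $G$ of $\bigoplus\phi_j^*R^ng_*\Z$ is connected. It is semisimple, and $G_\C$ maps onto each factor of $(SL_r)^k$. By Goursat's lemma it maps onto the product, unless two of the local systems $\phi_j^*\V_{t_j}$ are isomorphic or dual. An irreducible local system underlies at most one polarizable complex variation, up to shift \cite[1.13]{deligne}. As all entries of the $h_{t_j}$ are positive, we would get $h_{t_i}=h_{\pm t_j}$, contrary to (C1).

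Let $\check{\mathcal D}$ be the $G(\C)$-orbit of a Hodge filtration, and let $\mathcal G\subset Q\times\check{\mathcal D}$ be the graph of the multivalued period map. Bakker and Tsimerman \cite[thm 1.1]{bt} prove the following. If $A\subset Q\times\check{\mathcal D}$ is algebraic, and a component of $A\cap\mathcal G$ has codimension less than $\codim A+\codim\mathcal G$, then that component projects into a proper algebraic subvariety of $Q$. By the previous paragraph, $\check{\mathcal D}\to\prod Fl_{t_j}$ is a surjection of homogeneous spaces. So the preimage $A$ of $\Omega$ has the same codimension as $\Omega$. If this exceeded $\dim Q$, the theorem would apply to every component of $A\cap\mathcal G$, and $\mathcal V$ could not be Zariski dense.
\end{proof}

This already takes care of the positive dimensional loci. The next statement is of the kind proved in \cite{bku}, and the argument with jets is in the spirit of \cite{bu}.

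\begin{prop}\label{prop:geom}
Suppose that $B$ is full, and that the local period maps of $\V_t$ are immersions for some $t\in T$. Then there is a dense open $B^\circ\subset B$, defined over $\Q$, such that every positive dimensional irreducible subvariety of $B_\C$ meeting $B^\circ$ is full.
\end{prop}

\begin{proof}
Let $\Omega\subset Fl_t$ be the union of the closures of the $O_t(H)$. By lemma~\ref{lemma:codim} and (C2), $\codim\Omega>\dim B$. A frame $e$ of the de Rham bundle of $\V_t$ at $x$ extends to a flat frame near $x$, and so defines a local period map. Let $I_e\subset\hat\OO_{B,x}$ be the ideal of the preimage of $\Omega$. This preimage has positive dimension at $x$ if and only if
$$\dim\hat\OO_{B,x}/(I_e+\mathfrak m_x^j)\ge j\quad\text{for all }j.$$
The jets of the period map depend algebraically on $(x,e)$, so these conditions define a Zariski closed subset of the frame bundle. Its image $B'\subset B_\C$ is constructible.

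We claim that $B'$ contains no Hodge generic point of $R^ng_*\Q$. Given $x\in B'$, let $Z$ be the Zariski closure of a positive dimensional irreducible germ at $x$ which maps into $\Omega$. By lemma~\ref{lemma:AS}, $Z$ is not full. If $x$ were Hodge generic, the connected monodromy group of $Z$ would be normal in that of $B$ \cite[\S5]{andre}. Its image in $SL_r$ would then be trivial. By the theorem of the fixed part, the period map of $\V_t$ would be constant on $Z$, which is impossible. This proves the claim, and so $B'$ is not Zariski dense.

Conversely, let $Z$ be positive dimensional and not full. On a finite cover of its smooth locus, the algebraic monodromy group $H'$ of $\V_t$ is connected and semisimple. If $H'$ is reducible, then $\V_t$ is the sum of two nonzero subvariations \cite[1.13]{deligne}. Choosing one of maximal slope, we see that the Hodge filtrations are special of type (P) in a suitable flat frame. If $H'$ is irreducible, then the Hodge cocharacters normalize it by the theorem of the fixed part, and so lie in $\G_mH'$. The filtrations are then special of type (R). In both cases $Z\subset\overline{B'}$.

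Let $B^\circ$ be the complement of the closure of the union of all such $Z$. It is nonempty and stable under $Aut(\C)$.
\end{proof}

\section{Frobenius near the boundary}

Let $k$ be a finite extension of $\Q_p$. A \emph{log model} will consist of the following data. The first is a regular scheme $S$, proper and flat over $\OO_k$, with the log structure of a strict normal crossing divisor $\partial S$ containing the closed fibre. The second is a proper, log smooth, saturated morphism $\X\to S$, such that the log structure of $\X$ is trivial over $S^\circ=S-\partial S$. Such morphisms are stable under base change, and are of Cartier type modulo $p$.

Suppose that $\W\to Z$ is a smooth projective family with geometrically connected fibres over an integral $k$-variety. Then there is a log model, together with a dominant generically finite map $S^\circ\to Z$ and a generically finite surjection
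\begin{equation}\label{eq:alter}
\alpha:\X|_{S^\circ}\to\W\times_ZS^\circ .
\end{equation}
This is a form of de Jong's theorem on alterations. A projective model over $\OO_k$ can be altered to a log smooth morphism by \cite[thm 4.3.1]{temkin}, and then made semistable by \cite[thm 4.5]{alt}. We drop the horizontal components from the log structure of the source, and pull back to a scheme which is a regular alteration of the base.

Fix a log model, and a finite extension $L/k$ with uniformizer $\pi$ and maximal absolutely unramified subfield $L_0$. Let $b=\dim S_k$. Let $\HH$ be the $n$th relative log de Rham cohomology sheaf on $S_L$, with its Gauss--Manin connection $\nabla$. For $x\in S^\circ(L)$, the representation $H^n(\X_{\bar x},\Q_p)$ is semistable. Its Fontaine module $\sD_x$ is the Hyodo--Kato cohomology of the model over $\OO_L$ given by $\X$. For the branch $\log\pi=0$, the comparison isomorphism
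$$\rho_x:\sD_x\otimes_{L_0}L\cong\HH_x$$
is the Hyodo--Kato isomorphism. Here we use the comparison theorems of \cite[\S3]{beilinson}, which are functorial in the generic fibre; see \cite[\S3]{nn} for models of Cartier type.

Near a point of $S^\circ(L)$, these structures are known to be horizontal \cite{bs}. Since $S^\circ(L)$ need not be compact, we require a version which holds near $\partial S$ as well.

\begin{prop}\label{prop:chart}
Outside a nowhere dense Zariski closed subset, $S^\circ(L)$ is a finite union of sets $\Xi$, each of which comes with the following data:
\begin{itemize}
\item a closed polydisc $\Delta\supset\Xi$ inside an affine open subset of $S_L$, with coordinates $q_1,\ldots,q_b$, meeting $\partial S$ only where $q_1\cdots q_b=0$;
\item a $\varphi$-module $\sD$ over $L_0$, with commuting nilpotent linear operators $N_1,\ldots,N_b$;
\item an isomorphism $s:\sD\otimes_{L_0}\OO_\Delta\cong\HH|_\Delta$.
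\end{itemize}
They have these properties.
\begin{enumerate}
\item[(a)] $s^{-1}\nabla s=d+\sum N_i\,dq_i/q_i$.
\item[(b)] For each $x\in\Xi$, there is an isomorphism of $\varphi$-modules $\sD_x\cong\sD$ under which $\rho_x=s_x\circ\exp(\sum\lambda_iN_i)$ for some $\lambda_i\in L$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $S(L)$ is compact, it is enough to work near one point $z\in S(L)$. Choose algebraic local parameters $q_i$ at $z$ such that the boundary lies in $q_1\cdots q_b=0$, and discard the points where this product vanishes. After scaling, the $q_i$ identify a small neighbourhood of $z$ with the closed unit polydisc, and the inclusion comes from a map $\Spf\OO_L\langle q\rangle\to S$. A local equation of a component of $\partial S$ pulls back to a unit times a monomial in $\pi,q_1,\ldots,q_b$. So this is a log morphism for the log structure generated by these elements, and we pull $\X$ back along it. Let $\Delta$ be the smaller polydisc $|q_i|\le|p|$. Let $\Xi\subset\Delta(L)$ consist of the points with
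$$q_i=\pi^{a_i}\epsilon_i,\qquad a_i\in\Z,\quad\epsilon_i\equiv1\bmod p^2.$$
As we rescale the $q_i$ by representatives of $\OO_L^*/(1+p^2\OO_L)$, we obtain finitely many such sets, and they cover the points under consideration. So it suffices to treat $\Xi$.

Let $R$ be the $p$-adically completed divided power envelope of
$$\OO_{L_0}[u,q_1,\ldots,q_b]\to\OO_L/p,\qquad u\mapsto\pi,\quad q_i\mapsto0.$$
Give it the log structure generated by $u$ and the $q_i$, and the Frobenius $\varphi$ which raises these to the $p$th power. Let $C$ be the log crystalline cohomology complex, relative to $R$, of $\X$ modulo $(p,q_1,\ldots,q_b)$. By \cite[\S2]{hk} and \cite[\S1]{beilinson}, it is the value on $R$ of a crystal of perfect complexes, its formation commutes with base change, and $\varphi^*C\to C$ is an isomorphism after inverting $p$.

Let $A$ be the affinoid $L_0$-algebra of the polydisc $|u|\le|\pi|$, $|q_i|\le|p|$, and let $\mathfrak m$ be the ideal of the origin. There is a $\varphi$-equivariant map $R\to A$, and $\varphi$ is flat on $A$. Thus each cohomology module of $C\otimes^{\mathbb L}_RA$ is isomorphic to its pullback by $\varphi$. Each of its Fitting ideals $I$ therefore satisfies $I=\varphi(I)A$. If $I\subset\mathfrak m$, this forces $I\subset\bigcap\mathfrak m^{p^j}=0$. If not, then $I=A$, because for $f\notin\mathfrak m$ the function $\varphi^j(f)$ is a unit when $j$ is large. So these modules are projective, and they commute with base change.

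Let $P=H^n(C\otimes^{\mathbb L}_RA)$ and $\sD=P/\mathfrak mP$. We apply Dwork's trick. For any linear section $s_0:\sD\to P$, the successive differences of the sections $\varphi^js_0\varphi^{-j}$ have norm $O(c^j|\pi|^{p^j})$ for a constant $c$. Their limit $s$ is a $\varphi$-equivariant section, and the same estimate shows that it is the only one. The induced map $\sD\otimes A\to P$ is an isomorphism, as we see by applying the argument with Fitting ideals to its cokernel.

The crystal structure gives $P$ an integrable log connection compatible with $\varphi$. In the trivialization $s$, expand the matrix of $q_i\partial/\partial q_i$ as $\sum_\beta A_\beta\,(u,q)^\beta$. The compatibility reads
$$\sum_\beta A_\beta\varphi\,(u,q)^\beta=p\sum_\beta\varphi A_\beta\,(u,q)^{p\beta}.$$
Hence $A_\beta=0$ for $\beta\ne0$. The constant term $N_i$ satisfies $N_i\varphi=p\varphi N_i$, so it is nilpotent. The $N_i$ commute by integrability. Setting $u=\pi$ turns $P$ into $(\HH,\nabla)|_\Delta$, by the comparison of crystalline and de Rham cohomology. This proves (a).

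For (b), first take $x$ with $q_i=\pi^{a_i}$. Let $R_0\to A_0$ be the analogue of $R\to A$ in the single variable $u$. The substitution $q_i\mapsto u^{a_i}$ gives maps $R\to R_0$ and $A\to A_0$, which respect the log structures and Frobenius. By base change, $C_0=C\otimes^{\mathbb L}_RR_0$ is the log crystalline cohomology over $R_0$ of the reduction modulo $p$ of the model of $\X_x$. Setting $u=0$ identifies $\sD_x$ with $\sD$. The Hyodo--Kato isomorphism is obtained by taking the $\varphi$-equivariant section $\sD_x\to H^n(C_0)[1/p]$ and setting $u=\pi$ \cite[\S5]{hk}. Over $A_0$ this section agrees with the pullback of $s$, by uniqueness. Thus $\rho_x=s_x$.

In general, let $x$ and $x'$ have coordinates $\pi^{a_i}\epsilon_i$ and $\pi^{a_i}$. They define the same log morphism modulo $p$. So their models have the same reduction modulo $p$, and $\sD_x=\sD_{x'}$. The maps $\rho_x$ and $\rho_{x'}$ differ by the crystalline identification $\HH_{x'}\cong\HH_x$. This is given by the Taylor series of $\nabla$, which by (a) is $\exp(-\sum\log(\epsilon_i)N_i)$ in the trivialization $s$.
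\end{proof}

\section{Cycles on toroidal resolutions}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $m\ge1$, and let $d\ge d_0(n)$ be prime. The base $B$ of the arrangement family has a dense Zariski open subset $B^\circ$, defined over $\Q$, with the following property. Every exceptional point of $B^\circ(\C)$ is algebraic, and for each $\delta$ there are only finitely many with $[\Q(x):\Q]\le\delta$.
\end{thm}

It is a consequence of a theorem about arbitrary families of the kind considered in section 1.

\begin{thm}\label{thm:general}
Assume (C1) and (C2), and let $Z\subset B_\C$ be a full subvariety. Then for each $\delta$, the exceptional points of $Z$ of degree at most $\delta$ over $\Q$ are not Zariski dense in $Z$.
\end{thm}

For the proof, fix a prime $p$ which is a primitive root modulo $d$, and an isomorphism $\bar\Q_p\cong\C$. Let $L\subset\bar\Q_p$ be a finite Galois extension of $\Q_p$ containing $\mu_d$, and let $\iota:L\to\bar\Q_p$ be a $\Q_p$-embedding. For a de Rham representation $V$ of $G_L$ with coefficients in $\bar\Q_p$, put
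$$\bD_\iota(V)=D_{dR}(V)\otimes_{L\otimes\bar\Q_p,\ \iota\otimes1}\bar\Q_p.$$
This is an exact tensor functor to filtered vector spaces. We make three observations.

First, given a nontrivial $\psi:\mu_d(L)\to\bar\Q_p^*$, define $t(\iota)\in(\Z/d)^*$ by $\psi(\zeta)=\iota(\zeta)^{t(\iota)}$. For $x\in B(L)$, the de Rham comparison identifies $\bD_\iota(V_{x,\psi})$ with the fibre of $\V_{t(\iota)}$ at the complex point $\iota x$, with its Hodge filtration.

Secondly, suppose that $G_L$ acts through $H\subset GL_r$ in a given basis of $V$. Then $\bD_\iota$ gives a fibre functor on the representations of $H$. Its isomorphisms with the forgetful functor give an $H$-torsor of bases of $\bD_\iota(V)$, which we call \emph{$H$-frames}. If $H$ is on the list of section 2, we say that $\iota$ is \emph{special} if the filtration is special in one $H$-frame, and hence in all. This is unchanged by extending $L$ and $\iota$. In case (R) every $\iota$ is special, because a filtered fibre functor is split by a cocharacter \cite{ziegler}.

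Thirdly, for semistable $V$ we have $D_{dR}(V)=D_{st}(V)\otimes_{L_0}L$. So the vector space $\bD_\iota(V)$ is the summand of $D_{st}(V)$ indexed by $\iota|_{L_0}$, and Frobenius permutes these summands cyclically. For any $\iota$ and $\iota'$, a fixed power of Frobenius therefore gives an isomorphism
\begin{equation}\label{eq:frob}
\bD_\iota(V)\cong\bD_{\iota'}(V)
\end{equation}
of tensor functors in $V$, where we forget the filtrations. It takes $H$-frames to $H$-frames.

\begin{prop}\label{prop:local}
Assume (C1) and (C2). Let $Z\subset B_L$ be geometrically irreducible and full. Fix $\psi$ and a group $H$ from the list. Let $k=8n+9$, and fix embeddings $\iota_1,\ldots,\iota_k$ such that the $t_j=t(\iota_j)$ lie in $T$ and are distinct up to sign. Let $\Sigma$ be the set of $x\in Z(L)$ such that $V_{x,\psi}$ has a basis in which $G_L$ acts through $H$ and all the $\iota_j$ are special. Then $\Sigma$ is not Zariski dense in $Z$.
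\end{prop}

\begin{proof}
Suppose that it is, and let $b=\dim Z$. Choose a log model as in \eqref{eq:alter}. A $p$-adic field has finitely many extensions of each degree. So after enlarging $L$ and extending the $\iota_j$, we can lift all points of $\Sigma$ in a dense open subset of $Z$ to $S^\circ(L)$. We may therefore replace $\Sigma$ by a subset of one of the sets $\Xi$ of proposition~\ref{prop:chart}, whose image in $Z$ is still dense. Write $S_j$, $\Delta_j$ and $s_j$ for the conjugates of $S_L$, $\Delta$ and $s$ by $\iota_j$, and put $\sD_j=\sD\otimes_{L_0,\iota_j}\C$.

The maps $\alpha^*$ and $\alpha_*$, together with the action of $\Gamma$, give a horizontal algebraic projector from the conjugate of $\HH|_{S^\circ}$ onto the de Rham bundle of $\V_{t_j}$. In the trivialization $s_j$, it is a Laurent series $\sum e_\beta q^\beta$ satisfying $(\beta_i+\operatorname{ad}N_i)e_\beta=0$ for all $i$. As the $N_i$ are nilpotent, the projector is constant and commutes with them. Let $E_j\subset\sD_j$ be its image. Let $U_j$ be the group of all $\exp(\sum\lambda_iN_i)$ acting on $E_j$, so that $\dim U_j\le b$.

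By proposition~\ref{prop:chart}(b), $E_j=\bD_{\iota_j}(V_{x,\psi})$ for every $x\in\Xi$, and the isomorphisms $E_1\cong E_j$ given by \eqref{eq:frob} do not depend on $x$. We use them to identify all the $E_j$ with a single $\C^r$. Pulling back the Hodge filtration by $s_j$ gives a meromorphic map $\Phi_j$ from $\Delta_j$ to $Fl_{t_j}$, regular away from the boundary. The filtration on $\bD_{\iota_j}(V_{x,\psi})$ differs from $\Phi_j(\iota_jx)$ by an element of $U_j$.

For $x\in\Sigma$, one $H$-frame $\eta\in GL_r$ serves for all $j$. Consequently $\Phi=\prod\Phi_j$ sends
$$\mathbf x=(\iota_1x,\ldots,\iota_kx)$$
into the Zariski closure $\Omega\subset\prod Fl_{t_j}$ of
$$\{(\gamma_1\eta F_1,\ldots,\gamma_k\eta F_k)\mid\gamma_j\in U_j,\ \eta\in GL_r,\ F_j\in O_{t_j}(H)\}.$$
The set $\Omega$ is stable under $\prod U_j$. Only the coset $\eta H$ matters in its definition, so it has dimension at most $kb+c+\sum\dim O_{t_j}(H)$, where $c=c(H)$. By lemma~\ref{lemma:codim} and (C2), we have $2b\le c/(8n+8)$ and
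\begin{equation}\label{eq:count}
\codim\Omega-kb\ \ge\ k\Big(\frac{c}{4n+4}-2b\Big)-c\ \ge\ \frac{kc}{8n+8}-c\ >\ 0.
\end{equation}

The Tate algebra of the closed polydisc $\prod\Delta_j$ is Noetherian. So the smallest closed analytic subset containing the points $\mathbf x$ has finitely many irreducible components. Shrinking $\Sigma$, while keeping its image in $Z$ dense, we can assume that this is a single reduced irreducible affinoid $\mathcal A$. The Pl\"ucker lines of the Hodge filtrations are generically spanned by algebraic sections which are regular on the $\Delta_j$. We discard the points at which one of these sections vanishes. Substituting the sections into the equations of $\Omega$ gives analytic functions which vanish at all the $\mathbf x$, and hence on $\mathcal A$.

Choose one of the remaining points $\mathbf x=a$ at which $\mathcal A$ is regular. Then $\OO(\mathcal A)$ injects into the completed local ring at $a$, which is a power series ring over $L$. Extending scalars, we get a smooth formal germ $\hat{\mathcal A}$ in the complex variety $\prod S_j$. Its Zariski closure $Q$ is irreducible and contains all the points $\mathbf x$. Thus $\dim Q\le kb$, and $Q$ dominates each of the full subvarieties $\iota_jZ$.

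By proposition~\ref{prop:chart}(a), the formal period map at $a$ has components
$$\exp\Big(\sum_i\log\big(q_i/q_i(a)\big)N_i\Big)\Phi_j .$$
Since $\Omega$ is stable under $\prod U_j$, this map sends $\hat{\mathcal A}$ into $\Omega$. But the formal period map is determined by the algebraic connection and a frame at $a$. So it is also the Taylor series of a complex analytic period map. The holomorphic germs at $a$ vanishing on $\hat{\mathcal A}$ form a prime ideal. Its zero set is an irreducible germ, Zariski dense in $Q$, whose period image lies in $\Omega$. Lemma~\ref{lemma:AS} now gives $\codim\Omega\le kb$, contradicting \eqref{eq:count}.
\end{proof}

It remains to produce special embeddings. In case (P) this requires global information.

\begin{proof}[Proof of theorem \ref{thm:general}]
Suppose that the points in question are dense. Then $Z$ is defined over a number field $K_0$. Given such a point $x$, let $K$ be the smallest extension of $K_0(x,\mu_d)$ whose Galois group acts trivially on $H^n(\W_{\bar x},\Z_p)$ modulo torsion and $p^2$. Its degree is bounded independently of $x$. Choose $\psi$, with $\ell=p$, and put $V=V_{x,\psi}$. The eigenvalues of any element of $G_K$ are congruent to $1$ modulo $p^2$, so they generate a torsion free group. Hence the Zariski closure of the image of $G_K$ is connected. By lemma~\ref{lemma:indep}, in a suitable basis it lies in a group $H$ from our list.

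An embedding $\iota:K\to\bar\Q_p$ determines a place above $p$, a functor $\bD_\iota$, and an element $t(\iota)$. We claim that at least half of the embeddings with $t(\iota)\in T$ are special. In case (R) they all are. In case (P), let $V'\subset V$ be the subrepresentation of dimension $a$, and put
$$\lambda=(\det V')^{r-a}\otimes(\det V/V')^{-a}.$$
The degree $e_\iota$ of the filtered line $\bD_\iota(\lambda)$ is $a(r-a)$ times the slope of $\bD_\iota(V')$ minus $a(r-a)$ times that of $\bD_\iota(V/V')$. So $\iota$ is special exactly when $e_\iota\ge0$. The character $\lambda$ is de Rham, and it is pure of weight zero by the Weil conjectures. It therefore comes from an algebraic Hecke character of weight zero, whose infinity type is $(e_\iota)$ up to sign. It follows that $e_\iota+e_{\bar\iota}=0$, where $\bar\iota$ is the complex conjugate embedding. Since $t(\bar\iota)=-t(\iota)$ and $T=-T$, the claim follows.

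There is consequently a place $v\mid p$ such that at least half of the embeddings inducing $v$, with $t(\iota)\in T$, are special. The embeddings inducing $v$ form one orbit of $G_{\Q_p}$. Because $p$ is a primitive root, $t(\iota)$ takes all values equally often on this orbit. So the special embeddings at $v$ realize at least $|T|/2$ elements of $T$. Among these, at least $|T|/4\ge8n+9$ are distinct up to sign.

The fields $K_v$ have bounded degree, so they all embed in one finite Galois extension $L$ of $\Q_p$. Let $x'\in B(L)$ be the image of $x$ under such an embedding, and extend the $8n+9$ special embeddings to $L$. There are finitely many possibilities for these, for $H$ and $\psi$, and for the map $K_0\to L$. We may assume that they are the same for all $x$ in a dense subset of $Z$. The points $x'$ then lie on a single conjugate $Z'$ of $Z$, which is full. By proposition~\ref{prop:local}, their closure has dimension less than $\dim Z$. This closure is defined over $\bar\Q$, and its finitely many Galois conjugates contain all the points $x$. This contradicts their density.
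\end{proof}

\begin{remark}
Only a bound on the local degrees of $\Q(x)$ at $p$ was used. So the theorem also holds, for example, for the points defined over the compositum of all number fields of degree at most $\delta$.
\end{remark}

\begin{proof}[Proof of theorem \ref{thm:main}]
By (A3) and lemma~\ref{lemma:numbers}, we can take $B^\circ$ from proposition~\ref{prop:geom}. If $x\in B^\circ(\C)$ is not algebraic, then it is a generic point of a positive dimensional subvariety defined over $\bar\Q$. That subvariety is full, and the Galois image at $x$ contains its geometric monodromy group. So $x$ is not exceptional. If $B^\circ$ had infinitely many exceptional points of degree at most $\delta$, they would be dense in some positive dimensional irreducible subvariety meeting $B^\circ$. This would be full, contrary to theorem~\ref{thm:general}.
\end{proof}

\begin{cor}\label{cor:tate}
In the situation of theorem~\ref{thm:main}, let $K\subset\C$ be a finitely generated field. The following hold for all but finitely many $x\in B^\circ(K)$, for all primes $\ell$, and for any toroidal resolution $X$ over $K$ of the corresponding cover $Y$.
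\begin{enumerate}
\item[(a)] The image of $G_K$ on $H^n_{nt}(Y_{\bar K},\Q_\ell)$ is open in the image of $\pi_1(B_K)$.
\item[(b)] $G_K$ acts semisimply on $H^*(X_{\bar K},\Q_\ell)$, and the Tate conjecture holds for $X$ in every codimension.
\item[(c)] Every class in $H^*(X_\C,\Q)$ which is supported on a divisor is algebraic. If $n$ is odd, the Abel--Jacobi map to $J^n(X)$ vanishes on cycles algebraically equivalent to zero.
\item[(d)] If $n=2$, then $H^2_{nt}(Y_\C,\Q)$ has no nonzero Hodge classes. The minimal resolution of $Y_\C$ has Picard number $1+(d-1)\binom{md}{2}$.
\end{enumerate}
\end{cor}

\begin{proof}
The algebraic elements of $K$ form a number field, so we may assume that $x$ is not exceptional. We may also enlarge $K$ to contain $\mu_d$. Let $G$ be the derived group of the identity component of the Zariski closure of $G_K$ on $\bigoplus_\psi V_{x,\psi}$. By duality it lies in $\prod SL(V_{x,\psi})$, with one factor for each pair $\psi^{\pm1}$, and it maps onto each factor.

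Suppose that $V_{x,\psi}\cong V_{x,\psi'}$ as $G$-modules. Then they differ by a character on an open subgroup of $G_K$. Specialize to a closed point and compare Hodge--Tate weights at an embedding for which $\psi$ corresponds to some $t\in T$. If $\psi'$ corresponds to $t'$, we get $h_t=h_{t'}$, and so $t=t'$ by (A1). Thus the $V_{x,\psi}$ are distinct irreducible $G$-modules, and Goursat's lemma shows that $G$ is the whole product. It therefore contains the connected geometric monodromy group. A Lie algebra and its algebraic hull have the same derived algebra, so (a) follows.

In particular, $H^n_{nt}$ is semisimple, and no Tate twist of it has a nonzero vector fixed by an open subgroup. Together with (A2), this gives (b).

For (c), project the space of classes supported on divisors to $H^n_{nt}(Y_\C,\Q)$. The image is a rational sub Hodge structure with no $(n,0)$ part, and its $\ell$-adic realization is Galois stable. It is thus a sum of eigenspaces, and being rational, it is zero or everything. Since $h^n_t>0$ for $t\in T$, it is zero. The first assertion now follows from (A2). The second does too, because the Abel--Jacobi image of the algebraically trivial cycles is the torus of a sub Hodge structure supported in codimension $(n-1)/2\ge1$.

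Finally, (d) follows from (c) and the Lefschetz $(1,1)$ theorem, since $Y$ has an $A_{d-1}$ singularity over each node of $D$.
\end{proof}

\section{Smooth branch divisors}

Theorem~\ref{thm:general} makes no reference to hyperplanes. For a second application, let $B$ be the space of nonsingular forms $f(w_0,\ldots,w_n)$ of degree $M=md$. Let $\W\to B$ be the family of smooth covers $y^d=f$, with $\Gamma=\mu_d$ and $\chi$ the identity. When $m=1$, these are hypersurfaces of degree $d$ in $\PP^{n+1}$.

\begin{thm}
Let $n\ge5$ and $m\ge1$, and let $d$ be a prime which is large in terms of $n$. For each $\delta$, there is a nonzero polynomial $P_\delta$ in the coefficients of $f$ with the following property. If $f$ is nonsingular, is defined over a number field of degree at most $\delta$, and satisfies $P_\delta(f)\ne0$, then $f$ is not exceptional. In particular, the variety $y^d=f$ satisfies the Tate and semisimplicity conjectures for all $\ell$.
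\end{thm}

\begin{proof}
Take $T$ as in lemma~\ref{lemma:numbers}, and put $s=mt$. By the residue calculus \cite[\S4]{cato}, $Gr_F^{n-i}\V_t$ is the part of the Jacobian ring of $f$ of degree $(i+1)M-s-n-1$. Computing with the Fermat form gives
$$h_t^{n-i}=\#\Big\{a\in\{1,\ldots,M-1\}^{n+1}\ \Big|\ \sum a_j=(i+1)M-s\Big\}.$$
Thus $r\sim M^n$, while $\dim B\sim M^n/n!$. Since $n!>16(n+1)$ for $n\ge5$, condition (C2) holds for large $d$.

For $t\in T$ these numbers are positive, and $h_t^0=\binom{s-1}{n}$ determines $t$. The ratio $h_t^{n-i}/r$ differs by $O_n(1/M)$ from the value at $i+1-t/d$ of the density of a sum of $n+1$ independent uniform variables on $[0,1]$. The maximum of this density is $11/20$ for six variables, and it does not increase under convolution. As $11/20<9/16$, condition (C1) holds.

Carlson and Toledo \cite{cato} show that the monodromy of $\V_t$ is either finite or Zariski dense in the projective unitary group. It is not finite, because the period map is nonconstant: its differential is multiplication in the Jacobian ring, and $h^n_t,h_t^{n-1}>0$. So $B$ is full, and theorem~\ref{thm:general} supplies $P_\delta$. The last assertion follows because the cohomology of $y^d=f$ is the sum of the $V_{x,\psi}$ and the cohomology of $\PP^n$.
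\end{proof}

\end{document}
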